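# Soliton Collisions in Granular Chains for All Times: the Corrected Toda Lattice and the Sharp Error of the Uncorrected One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisions of any number of small solitary waves, of width $\epsilon^{-1}$, in precompressed granular chains and other FPU lattices. The waves may travel in both directions and start from arbitrary positions. An explicit local correction of the Toda $N$-soliton, with adjusted positions, describes the chain for all times with $\ell^2$ error $O(\epsilon^{11/2})$. Without adjustment the error is $O(\epsilon^{11/2}+\epsilon^{17/2}|t|)$, which is small relative to the waves for $|t|\ll\epsilon^{-7}$. The description is stable under all perturbations of small relative energy. For the uncorrected Toda solution we prove the error bound $C\epsilon^{13/2}|t|$ for all times, and a matching lower bound on the time scales from $\epsilon^{-3}$ to $\epsilon^{-5}$.

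## I. Introduction

A chain of elastic beads under a static load carries supersonic solitary waves, whose collisions can be observed in the laboratory [1]. The chain is a non-integrable lattice of Fermi–Pasta–Ulam (FPU) type, so no formula describes these collisions. At small amplitude, however, it is close to the Toda lattice, whose multi-soliton solutions are explicit [2]. Waves of width $\epsilon^{-1}$ have $\ell^2$ norm of order $\epsilon^{3/2}$. They cross head-on in a time $\epsilon^{-1}$ and overtake one another in a time $\epsilon^{-3}$.

Shen, Kevrekidis, Sen and Hoffman [3] compared the two lattices for two-soliton initial data. They bounded the error by $C\epsilon^{11/2-2\eta}$ up to time $\epsilon^{-1-\eta}$, for $0<\eta<1$. This covers a head-on collision but not an overtaking one. The Korteweg–de Vries (KdV) approximation does reach the time $\epsilon^{-3}$ [4], and its extensions, including two recent ones at low regularity, reach $\epsilon^{-3}|\log\epsilon|$ [5–7].

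Results for all times are available for particular configurations. Friesecke and Pego [8] proved the stability of a single wave. Hoffman and Wayne [9] followed two waves through a head-on collision, leaving a remainder $O(\epsilon^{7/2-\eta})$. Mizumachi [10] proved the stability of a train of $N$ waves under perturbations of size $o(\epsilon^2)$. His waves move in one direction, are well separated and are ordered by speed, so they never collide. We know of no published all-time estimate covering overtaking collisions or more than two colliding waves.

Here we treat every $N$, every choice of directions and all initial positions, including those that make several waves meet at once. The estimates hold for all times, and perturbations may have size $o(\epsilon^{3/2})$, which is the natural threshold.

Section II introduces the correction to the Toda solution. Section III states the results, and Section IV lists open questions. The proofs are in the Appendix.

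## II. Connecting the Granular Chain to the Toda Lattice at the Next Order

With precompression $\delta_0$ and contact exponent $\alpha>1$ ($\alpha=3/2$ for spheres), the displacements obey
$$\ddot y_n=[\delta_0+y_{n-1}-y_n]_+^\alpha-[\delta_0+y_n-y_{n+1}]_+^\alpha .$$
Measure the strain $y_{n-1}-y_n$ in units of $\delta_0/(\alpha-1)$ and time in units of $(\alpha\delta_0^{\alpha-1})^{-1/2}$. Then $u=(r,p)$ solves
$$\dot r_n=p_{n-1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n+1}),\qquad V'(r)=e^r-1+\beta r^3+O(r^4),\tag{1}$$
with $\beta=-1/(6(\alpha-1))$. We allow any $V$ of this form that is smooth near $0$. After rescaling, this includes every smooth potential with $V''(0)>0$ and $V'''(0)\ne0$. The Toda lattice has $V'(r)=e^r-1$.

Place $r_n$ at $m=n-\frac12$ and $p_n$ at $m=n$. Write $f_\pm=f(m\pm\frac12)$, $Jf=f_--f_+$ and $Mf=\frac12(f_-+f_+)$.

Fix distinct nonzero numbers $\kappa_1,\dots,\kappa_N$. Wave $j$ has direction $\sigma_j=\operatorname{sgn}\kappa_j$, inverse width $k_j=\epsilon|\kappa_j|$ and velocity $c_j=\sigma_j\sinh k_j/k_j$. For $x\in\mathbb R^N$, the Toda $N$-soliton state $u_*(x)$ is [2]
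$$r=J^2S,\qquad p=\sum_jc_jJ\partial_{x_j}S,\qquad S=\log\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}e^{-2k_j(m-x_j)}\prod_{\substack{i,j\in I\\ i<j}}A_{ij}.\tag{2}$$
Here $A_{ij}=\sinh^2\frac{k_i-k_j}2\big/\sinh^2\frac{k_i+k_j}2$ if $\sigma_i=\sigma_j$, and $\cosh$ replaces $\sinh$ otherwise. The path $u_*(x^0+ct)$ solves the Toda lattice.

Let $g=e^r-1$. The Toda energy density $h=g-r+\frac12M(p^2)$ and its current $\jmath=p\,Mg$ satisfy
$$\dot h=J\jmath,\qquad \dot\jmath=\tfrac12J(g^2+p_-p_+)+p\,M(gJp).$$
We define the correction by
$$\mathcal T(r,p)=(\tilde r,\tilde p)=(r,p)-3\beta\left(\tfrac14J^2r+h,\ \tfrac14J^2p+\jmath\right).\tag{3}$$
For a Toda solution, $\dot{\tilde r}=J\tilde p$ holds exactly. For the solutions (2), $r$ and $p$ are $O(\epsilon^2)$, and each $m$-derivative, denoted by a prime, gains a factor $\epsilon$. Hence
$$\dot{\tilde p}-JV'(\tilde r)=-3\beta J\Big[\tfrac14(J^2g-e^rJ^2r)+\tfrac12(g^2+p_-p_+)-e^rh+\tfrac13r^3\Big]-3\beta\,p\,M(gJp)+O(\epsilon^9).$$
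The bracket equals $\frac14(r'^2-p'^2)+\frac16r^3-\frac12rp^2+O(\epsilon^8)$, and $p\,M(gJp)=-rpp'+O(\epsilon^9)$. Therefore
$$\dot{\tilde p}-JV'(\tilde r)=3\beta\Big[\tfrac14(r'^2-p'^2)'+\tfrac12r'(r^2-p^2)\Big]+O(\epsilon^9).\tag{4}$$

The uncorrected residual is of order $\epsilon^7$. In (4), every term of that order is a product of a right-moving factor $r+p$ and a left-moving factor $r-p$, or of their derivatives. The correction thus gains two orders except while opposite waves overlap. This qualifies the suggestion in [3] that no normal form can improve the residual; the numerical test behind that suggestion was a head-on collision.

The map (3) is a two-way lattice counterpart of the Gardner and Kodama transformations of KdV theory [11, 12]. Kodama's method was applied to nearly unidirectional FPU waves, at the level of the equations, in [13].

## III. Connecting the Soliton Collisions of the Two Lattices for All Times

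The constants below depend only on $V$ and $\kappa_1,\dots,\kappa_N$. In particular, they do not depend on $\epsilon$, $t$ or the initial positions $x^0\in\mathbb R^N$.

**Proposition 1.** *There are $\delta_*,C>0$ with the following property. Let $u$ solve (1), and suppose that*
$$\delta:=\epsilon^{-3/2}\|u(0)-\mathcal Tu_*(x^0)\|_{\ell^2}+\epsilon^4\le\delta_* .$$
*Then there are positions $x(t)$ such that, for all $t\in\mathbb R$,*
$$\|u(t)-\mathcal Tu_*(x(t))\|_{\ell^2}\le C\delta\epsilon^{3/2},\qquad \epsilon|x(t)-x^0-ct|\le C\delta(1+\epsilon^3|t|).\tag{5}$$
*In particular,*
$$\|u(t)-\mathcal Tu_*(x^0+ct)\|_{\ell^2}\le C\delta\epsilon^{3/2}(1+\epsilon^3|t|).\tag{6}$$
*As $t\to\infty$, $u$ converges locally, along $N$ trajectories, to exact solitary waves of (1) with velocities within $C\delta\epsilon^2$ of the $c_j$. Its $\ell^2$ distance from their sum is eventually at most $C\delta\epsilon^{3/2}$.*

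For $u(0)=\mathcal Tu_*(x^0)$ we have $\delta=\epsilon^4$. The error in (5) is then $O(\epsilon^{11/2})$, the order found in [3] for a single head-on collision, but now through all collisions and for all times. The error in (6) is $O(\epsilon^{11/2}+\epsilon^{17/2}|t|)$.

The second result concerns the quantity estimated in [3].

**Proposition 2.** *Let $\epsilon$ be small, and let $u$ solve (1) with $u(0)=u_*(x^0)$. Then*
$$\|u(t)-u_*(x^0+ct)\|_{\ell^2}\le C\epsilon^{13/2}|t|\qquad\text{for all }t\in\mathbb R.\tag{7}$$
*The positions of Proposition 1 satisfy*
$$\sum_j\kappa_j\big(x_j(t)-x_j^0-c_jt\big)=\tfrac25\beta\epsilon^4t\sum_j|\kappa_j|^5+O\big(\epsilon+\epsilon^{5/2}|t|^{1/2}+\epsilon^5|t|\big).\tag{8}$$
*If $\beta\neq0$, as in every granular chain, then*
$$\|u(t)-u_*(x^0+ct)\|_{\ell^2}\ge C^{-1}\epsilon^{13/2}|t|\qquad\text{for }C\epsilon^{-3}\le|t|\le C^{-1}\epsilon^{-5}.\tag{9}$$

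At $t=\epsilon^{-1-\eta}$, (7) gives $\epsilon^{11/2-\eta}$ in place of $\epsilon^{11/2-2\eta}$. By (7) and (9), the uncorrected approximation fails exactly on the time scale $\epsilon^{-5}$.

Formula (8) identifies the cause. Since $\beta<0$, granular waves lag on average behind the Toda solitons that launched them. Speed mismatches of this kind were seen numerically in [3, 14].

## IV. Conclusions and Future Challenges

A local correction of the Toda formula describes every collision sequence of finitely many small waves, with relative error $O(\epsilon^4)$ for all times once the positions are adjusted. The uncorrected formula has an error that grows linearly, at a rate whose order we have determined.

Several questions remain. We do not claim that the exponents $11/2$ and $17/2$ in the corrected approximation are optimal for every potential. Our constants deteriorate as $N$ grows or as two speeds merge, so soliton gases are not covered. The infinite lattice is also essential, because on a ring the radiation returns to the waves.

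## Appendix: Estimates uniform in time

The propositions rest on four lemmas. Lemma 1 builds approximate solutions whose residual is integrable in time. Lemma 2 says that radiation crosses a supersonic front in one direction only. Lemma 3 bounds the radiation at one soliton by what reaches it. Lemma 4 combines these to control separated waves, in any order, until their next encounter.

The alternation between free flight and collision follows [9]. Monotone localized energies come from [10, 15], and pairing such an estimate with a second, transformed one is in the spirit of [16]. The decay estimate behind Lemma 3 is due to [17, 18]; we give a direct proof in the form we need. The device that handles unordered waves moving in both directions is the staircase weight in Lemma 4.

**Notation.** Put $X=\epsilon m$, $Z_j=\epsilon x_j$ and $T=\epsilon^3t$, and divide $u$ by $\epsilon^2$. A state is now one function on $\frac\epsilon2\mathbb Z$, with alternating $r$-sites and $p$-sites. Let $\langle f,g\rangle=\epsilon\sum fg$, so that the original $\ell^2$ norm is $\epsilon^{3/2}\|\cdot\|$. Set
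$$f_\pm=f(X\pm\tfrac\epsilon2),\qquad Df=(f_+-f_-)/\epsilon,\qquad\nabla f=(f_+-f)/\epsilon .$$
We have $\sup f^2\le\epsilon^{-1}\|f\|^2$ and the Sobolev inequality $\sup f^2\le\|f\|^2+\|\nabla f\|^2$. Equation (1) becomes
$$\dot u=-\epsilon^{-2}DH'(u),\qquad H'(u)=u+\epsilon^2Q(u).$$
Here $H$ is the conserved energy, and $Q(u)=\epsilon^{-4}(V'(\epsilon^2u)-\epsilon^2u)$ on $r$-sites while $Q=0$ on $p$-sites. On bounded sets of states, $Q''$ is bounded and solutions are global. A star marks Toda quantities.

The reflection $(r,p)(X)\mapsto(r,-p)(-X)$ exchanges the two directions, so we prove one-wave estimates for right-movers only. By time reversal it suffices to take $T\ge0$.

We call the given parameters $\kappa^0$ and let $\kappa$ vary in a small ball around them. Set
$$\kappa_*=\min_j|\kappa^0_j|,\qquad a=\kappa_*/32,\qquad v_j=v(\kappa_j)=\epsilon^{-2}c_j=\sigma_j\big(\epsilon^{-2}+\kappa_j^2/6+O(\epsilon^2)\big),$$
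$$d=\min_{i\ne j}|Z_i-Z_j|,\qquad \iota=\sum_{\sigma_i\neq\sigma_j}e^{-a|Z_i-Z_j|},$$
with $d=\infty$ if $N=1$. The residual of a family $U(\kappa,Z)$ is $R[U]=-\epsilon^{-2}DH'(U)-\sum_jv_j\partial_{Z_j}U$. We write $U^0=\mathcal Tu_*$.

**Lemma 1.**

*(a) The functions $u_*$, $\epsilon^{-2}(U^0-u_*)$, $\epsilon^{-2}R[u_*]$ and their derivatives in $X,Z,\kappa$ are $O(\sum_je^{-\kappa_*|X-Z_j|})$. Moreover $\|R[U^0]\|\le C(\epsilon^4+\epsilon^2\iota)$.*

*(b) For $\kappa$ near any $\kappa_j^0$, there is an exact solitary wave $\phi(\kappa;X)$ of velocity $v(\kappa)$. It differs from the corrected Toda one-soliton centered at $0$ by $O(\epsilon^4e^{-\kappa_*|X|})$, also after one $\kappa$-derivative and any fixed number of $X$-derivatives.*

*(c) Fix the order of the $Z_j$ and let $d\geq1$. There are centers $Y_j=Z_j+\Delta_j(\kappa)$, with $\Delta_j$ smooth and bounded, and a family $U(\kappa,Y)$ with $\|U-U^0\|\le C\epsilon^4$ and*
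$$U-\sum_j\phi_j=O\Big(e^{-8ad}\sum_je_j\Big),\qquad \|R[U]\|\le C(\epsilon^4e^{-ad}+\epsilon^2\iota).$$
*Here $\phi_j=\phi(\kappa_j;X-Y_j)$ and $e_j=e^{-8a|X-Y_j|}$. The first bound also holds after one derivative in $X$, $Y$ or $\kappa$.*

*Proof.* (a) Put $f_j=e^{-2|\kappa_j|(X-Z_j)}$, $s_j=f_j/(1+f_j)$ and $\mu_j=s_j(1-s_j)$. Then
$$S=\sum_j\log(1+f_j)+\log P(s),$$
where $P$ is multiaffine and takes the values $\prod A_{ij}\ge c>0$ at the vertices of $[0,1]^N$.

Let $\mathcal S$ be the class of functions of $(s,\kappa,\epsilon)$ that are smooth up to $\epsilon=0$ and vanish at these vertices. They are $O(\sum\mu_j)$. Since $\partial_{Z_j}=2|\kappa_j|\mu_j\partial_{s_j}$ and $\partial_X=-\sum\partial_{Z_j}$, the class is stable under these derivatives, products, shifts of $X$ by multiples of $\epsilon$, and $D$. A $\kappa_j$-derivative of $s_j$ produces only a factor $|X-Z_j|\mu_j$.

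Each $\partial_X\partial_{Z_j}S$ is $\mu_j$ times a smooth function. Hence $r,p\in\mathcal S$, and
$$r\pm p=-2\sum_{\sigma_j=\pm1}\partial_X\partial_{Z_j}S\quad\text{modulo }\epsilon^2\mathcal S.$$
By (4),
$$R[U^0]=\epsilon^2\sum_{\sigma_i\ne\sigma_j}\mu_i\mu_j\Psi_{ij}+\epsilon^4F,\qquad \Psi_{ij}\text{ smooth},\quad F\in\mathcal S.\tag{10}$$
This proves (a).

(b) We follow the construction in [8, Part I]. Let $\mathcal A$ denote averaging over an interval of length $\epsilon$, so that $D=\partial_X\mathcal A$. With $c=\epsilon^2v$, a profile $(r,p)$ is a traveling wave if $cr=\mathcal Ap$ and $cp=\mathcal AH'(r)$. Equivalently,
$$r=P_\epsilon Q(r),\qquad P_\epsilon=\epsilon^2\mathcal A^2(c^2-\mathcal A^2)^{-1}.$$
Work with even functions such that $\cosh(\kappa_*X)r$ lies in a fixed Sobolev space of high order.

On the strip $|\operatorname{Im}\xi|\le\kappa_*$, the symbol of $\mathcal A$ has modulus at most $\sinh(\epsilon\kappa_*/2)/(\epsilon\kappa_*/2)$. So $(c^2-\mathcal A^2)^{-1}$ and its $\kappa$-derivative have norm $O(\epsilon^{-2})$. The symbol of $P_\epsilon$ converges uniformly on the strip to $12/(4\kappa^2+\xi^2)$. This follows from Taylor's formula for $|\xi|\le\xi_0$, and from the bound $C(\xi_0^{-2}+\epsilon^2)$ for larger $\xi$.

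At $\epsilon=0$ the solution is $\rho=\kappa^2\operatorname{sech}^2\kappa X$. The linearization $1-P_0\rho$ is the identity plus a compact operator. It is invertible on even functions, because the decaying solutions of $(4\kappa^2-\partial_X^2-12\rho)f=0$ are multiples of the odd function $\rho'$.

Integrating (10) with $N=1$ shows that the corrected Toda soliton satisfies the two profile equations up to $O(\epsilon^6)$. It therefore satisfies $r=P_\epsilon Q(r)$ up to $O(\epsilon^4)$, also after a $\kappa$-derivative. The implicit function theorem gives (b).

(c) Label the waves so that $Z_1<\dots<Z_N$. For $F\in\mathcal S$, let $F_j$ be its restriction to the edge where $s_i=0$ for $i<j$ and $s_i=1$ for $i>j$. On this edge, (2) is the one-soliton centered at
$$Y_j=Z_j+\frac1{2|\kappa_j|}\sum_{i>j}\log A_{ij}.$$
If $Z_j$ is the position nearest to $X$, then $F-F_j$ and the $F_i$ with $i\neq j$ are $O(\sum_{i\ne j}\mu_i)$, and $|X-Z_i|\ge d/2$ for $i\ne j$. Thus
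$$F-\sum_jF_j=O\Big(e^{-8ad}\sum_je_j\Big),\tag{11}$$
and the same holds for derivatives.

Set $U=U^0+\sum_j(\phi_j-U^0_j)$. The first two bounds follow from (b) and (11). Since $R[\phi_j]=0$,
$$R[U]=R[U^0]-\sum_jR[U_j^0]-D\Big\{Q(U)-Q(U^0)-\sum_j\big(Q(\phi_j)-Q(U^0_j)\big)\Big\}.$$
The first difference is estimated by (10) and (11). The braces equal
$$\sum_j(\phi_j-U_j^0)\int_0^1\big[Q'(U^0+\theta(U-U^0))-Q'(U_j^0+\theta(\phi_j-U_j^0))\big]\,d\theta .$$
This and its $X$-derivative are $O(\epsilon^4e^{-8ad}\sum e_j)$. ∎

For the next lemma, let $u$ be a solution and $U(T)$ a path with $|U|+\epsilon^2|\dot U|\le C\Pi$, where $\Pi=\sum_je^{-8a|X-Z_j(T)|}$. Assume that $w=u-U$ and $\epsilon$ are small. Define
$$G=H'(u)-H'(U)=w+\epsilon^2W,\qquad \mathcal E=\int_0^w\big(H'(U+\theta)-H'(U)\big)d\theta ,$$
and define $F$ by $\dot w=-\epsilon^{-2}DG+F$. Then $|W|\le C(\Pi+|w|)|w|$ and $\mathcal E=\frac12w^2(1+O(\epsilon^{3/2}))$.

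**Lemma 2.** *For a weight $\chi\ge0$, put $\Phi[\chi]=\langle\dot\chi,\mathcal E\rangle-\epsilon^{-2}\langle\chi G,DG\rangle$. Then $\Phi[1]=0$ and*
$$\frac d{dT}\langle\chi,\mathcal E\rangle=\Phi[\chi]+\langle\chi G,F\rangle+O(\langle\chi\Pi,w^2\rangle).\tag{12}$$
*Suppose that $\chi$ is a function of $X-Y(T)$ with $\chi'>0$, $|\chi''|\le3a\chi'$ and $|\chi'''|\le9a^2\chi'$, and that $\nu:=\dot Y-\epsilon^{-2}\ge\kappa_*^2/8$. Then*
$$\Phi[\chi]\le-c\langle\chi',w^2+(\nabla w)^2\rangle+C\langle\chi'\Pi,w^2\rangle.\tag{13}$$

*Proof.* We have $\dot{\mathcal E}=G\dot w+\dot U(G-H''(U)w)$, and the last factor is $O(\epsilon^2w^2)$. This gives (12).

Summation by parts gives $-\langle\chi G,DG\rangle=\langle\nabla\chi,GG_+\rangle$. Since $2GG_+=G^2+G_+^2-\epsilon^2(\nabla G)^2$,
$$\Phi[\chi]=-\tfrac12\langle\nabla\chi,(\nabla G)^2\rangle-\nu\langle\chi',\mathcal E\rangle+\tfrac1{2\epsilon^2}\langle D\chi-\chi',G^2\rangle+\epsilon^{-2}\langle\chi',\tfrac12G^2-\mathcal E\rangle .$$
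In the first term, $|\nabla G-\nabla w|\le C\epsilon^{1/2}(|w|+|w_+|)$. The third term is at most $a^2\langle\chi',w^2\rangle$, and the second absorbs it because $\nu\ge128a^2$. The fourth is at most $C\langle\chi',\Pi w^2+|w|^3\rangle$. Finally, the Sobolev inequality applied to $\sqrt{\chi'}\,w$ gives
$$\langle\chi',|w|^3\rangle\le C\|w\|\,\langle\chi',w^2+(\nabla w)^2\rangle,$$
which is absorbed for small $\|w\|$. ∎

Taking $\chi=1$ in (12) yields
$$\|w(T)\|\le Ce^{C(T-T_0)}\Big(\|w(T_0)\|+\int_{T_0}^T\|F\|\Big).\tag{14}$$

Now let $\phi_*$ be a right-moving Toda soliton centered at $vT$. Put
$$q=Q_*'(\phi_*),\qquad Az=-\epsilon^{-2}Dz-D(qz),\qquad\mathcal K(T)=\operatorname{span}(\partial_X\phi_*,\partial_\kappa\phi_*).$$
Let $\ell^2_{\pm a}$ carry the norms $\|z\|_{\pm a}=\|e^{\pm a(X-vT)}z\|$. Set
$$\|z\|_{1,a}=\|z\|_a+\|\nabla z\|_a,\qquad\|F\|_{-1,a}=\inf\{\|f\|_a+\|g\|_a:F=f+\nabla g\}.$$

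**Lemma 3.** *On any interval starting at $T_0$, put $\mathcal N^2=\|z(T_0)\|_a^2+\big(\int\|F_1\|_a\big)^2+\int\|F_2\|_{-1,a}^2$.*

*(a) If $\dot z=-\epsilon^{-2}Dz+F_1+F_2$, then $\int\|z\|_{1,a}^2\le C\mathcal N^2$.*

*(b) If $\dot z=Az+F_1+F_2+\mathsf k$ with $\mathsf k(T)\in\mathcal K(T)$, then $\int\operatorname{dist}_a(z,\mathcal K)^2\le C\mathcal N^2$.*

*Proof.* (a) The computation of Lemma 2, with $Q=0$ and $\chi=e^{2a(X-vT)}$, gives
$$\frac d{dT}\|z\|_a^2\le-c\|z\|_{1,a}^2+2\|z\|_a\|F_1\|_a+C\|F_2\|_{-1,a}^2.$$
This proves (a). It also shows that solutions of the free equation $\dot g=-\epsilon^{-2}Dg$ decay exponentially in $\ell^2_a$ as $T\to\infty$. By the symmetry $(X,T)\mapsto(-X,-T)$, they decay in $\ell^2_{-a}$ as $T\to-\infty$.

(b) We first show that solutions of $\dot z=Az$ satisfy
$$\operatorname{dist}_a(z(T),\mathcal K(T))\le Ce^{-c(T-T')}\|z(T')\|_a,\qquad T\geq T'.\tag{15}$$

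Let $k=\epsilon\kappa$ and $s=(1+e^{2\kappa(X-vT)})^{-1}$. Let $\mathsf A$ be the convolution operator that multiplies $\lambda^{-2X/\epsilon}$ by
$$\mathsf A(\lambda)=\Big(\frac{\lambda-e^k}{e^k\lambda-1}\Big)^2.$$
The spaces $\ell^2_{\pm a}$ correspond to the circles $|\lambda|=e^{\pm a\epsilon/2}$. On both, $\mathsf A$ and $D^{-1}$ are bounded uniformly in $\epsilon$. The pole of $\mathsf A$ lies inside both circles and its zero lies outside them.

For a free solution $g$, put $\Sigma=g+s(\mathsf A-1)g$. Define $\mathsf h=-\epsilon^2\dot\Sigma$ on $r$-sites and $\mathsf h=D\Sigma$ on $p$-sites. Then $z=D\mathsf h$ solves $\dot z=Az$. Indeed, for an exponential $g$ with $\lambda>1$, $\Sigma$ is the derivative of the two-soliton $S$ in (2) with respect to the coefficient of its second exponential, taken at zero. The resulting identity is rational in $\lambda$, so it extends to all free solutions in $\ell^2_{\pm a}$.

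Write $\mathsf h=\Xi(T)Dg$ and $z=\Omega(T)D^2g$. By the Leibniz rule, both $\Xi$ and $\Omega$ equal $1+s(\mathsf A-1)$ plus bounded convolution operators with coefficients $O(s(1-s))$. They are therefore uniformly bounded on $\ell^2_{\pm a}$.

If $z\in\ell^2_a$ and $D\mathsf h\in\ell^2_{-a}$ are solutions, then $\langle z,\mathsf h\rangle$ is conserved, because $D$ is antisymmetric. Take free solutions $g_1,g_2$ that are finitely supported at one time. As $T\to-\infty$, both $(\Omega-1)D^2g_1$ and $(\Xi-1)Dg_2$ tend to zero in $\ell^2$, because $s\le e^{-a(X-vT)}$. Hence at all times
$$\langle\Omega D^2g_1,\Xi Dg_2\rangle=\langle D^2g_1,Dg_2\rangle .$$
By density, $\Xi^{\mathsf T}\Omega=1$ on $\ell^2_a$.

The space $\mathcal K(T)$ is spanned by two solutions that grow at most linearly in $\ell^2_a$, while $\Xi Dg_2$ decays exponentially in $\ell^2_{-a}$ as $T\to-\infty$. Hence $\Xi^{\mathsf T}\mathcal K=0$.

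The operator $\Omega$ is a compact perturbation of $1_{X>0}+1_{X\le0}\mathsf A$. Such an operator is Fredholm when its symbol does not vanish, and its index is, up to sign, the winding number of the symbol [19]. Here the winding number is $-2$. As $\Omega$ is injective, its range has codimension two, and $\mathcal K$ is a complement. So every $z\in\ell^2_a$ satisfies $z-\Omega\,\Xi^{\mathsf T}z\in\mathcal K$. Evolving $\Xi^{\mathsf T}z(T')$ by the free flow proves (15).

To finish, let $z_1$ solve the equation in (a) with the same data and the same $F_1,F_2$. Then $z-z_1$ solves the linearized equation with zero data and forcing $\mathsf k-D(qz_1)$. Since $\|D(qz_1)\|_a\le C\|z_1\|_{1,a}$, Duhamel's formula, (15) and (a) give (b). ∎

For separated waves we use the local norms $\|w\|_j=\|e^{-2a|X-Y_j|}w\|$.

**Lemma 4.** *There are $L\geq3$ and $C,\delta_1>0$ with the following property. Suppose that $d(\bar Z)\ge2L$ and*
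$$\bar\delta:=\|u(T_0)-U^0(\bar\kappa,\bar Z)\|+|\bar\kappa-\kappa^0|+\epsilon^4\le\delta_1 .$$
*Then there are $C^1$ parameters $(\kappa,Z)(T)$, starting within $C\bar\delta$ of $(\bar\kappa,\bar Z)$ and defined until $d$ first equals $L$, or forever. The remainder $w=u-U(\kappa,Y)$ is orthogonal to each $H'(\phi_j)$, and*
$$\sup\|w\|+\int|\dot\kappa|+\Big(\sum_j\int\|w\|_j^2\Big)^{1/2}\le C\bar\delta,\qquad\int_{T_0}^T|\dot Z-v(\kappa)|\le C\bar\delta\big(1+\sqrt{T-T_0}\big).$$
*Moreover $|\dot Z-v(\kappa)|\le C(\bar\delta+\epsilon^2)$.*

*Proof.* We will choose a large $B$, then a large $L$, then a small $\eta$. In this proof, $C$ and $c$ are independent of all three, and $C_B$ depends only on $B$. We work on a finite interval where $d\ge L$ and $\|w\|+|\kappa-\kappa^0|+\epsilon\le\eta$.

*Step 1: the parameters.* We require $w$ to be orthogonal to $\psi_j^1=H'(\phi_j)$ and $\psi^2_j=\partial_X\phi_j$ for every $j$. As $\epsilon\to0$, the matrix pairing $(\psi_j^1,\psi_j^2)$ with $(\partial_\kappa\phi_j,\partial_X\phi_j)$ tends to $\operatorname{diag}(4\sigma_j\kappa_j^2,\,2\int\rho'^2)$, where $\rho=\kappa_j^2\operatorname{sech}^2\kappa_jX$. Pairings between different waves are $O(e^{-ad})$. The implicit function theorem therefore provides the parameters.

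With $R=R[U]$,
$$\dot w=-\epsilon^{-2}DG+R-\mathcal M,\qquad\mathcal M=\sum_j\big(\dot\kappa_j\partial_{\kappa_j}U+(\dot Y_j-v_j)\partial_{Y_j}U\big).$$
Put $\mathfrak m_j=|\dot\kappa_j|+|\dot Y_j-v_j|$ and $\varrho=\|R\|+e^{-ad}\|w\|$. Differentiating the orthogonality conditions gives
$$\langle\psi_j^l,\mathcal M\rangle=\epsilon^{-2}\langle D\psi^l_j,G\rangle-v_j\langle\partial_X\psi_j^l,w\rangle+O(\|R\|+\mathfrak m_j\|w\|_j).$$
The traveling wave equation $v_j\partial_X\phi_j=\epsilon^{-2}D\psi_j^1$ cancels the large parts of the first two terms.

- For $l=1$ they reduce to $\langle D\psi_j^1,W-Q'(\phi_j)w\rangle=O(\|w\|_j^2+\varrho)$.
- For $l=2$ they reduce to $\langle D\psi^2_j,W\rangle-\langle D(Q'(\phi_j)\psi_j^2),w\rangle=O(\|w\|_j)$.

Also $\langle\psi_j^1,\partial_X\phi_j\rangle=0$ exactly, since the energy of a traveling wave is constant. Solving the linear system gives
$$\mathfrak m_j\le C(\|w\|_j+\varrho),\qquad|\dot\kappa_j|\le C(\|w\|_j^2+\varrho).\tag{16}$$

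In particular $\mathfrak m_j\le C\eta$. Each $Z_i-Z_j$ thus moves monotonically with speed at least $c$, and at least $\epsilon^{-2}$ if the waves have opposite directions. Hence $\int e^{-ad}\le Ce^{-aL}$ and $\int\iota\le C\epsilon^2$. With $\Gamma=\epsilon^4+e^{-aL}\sup\|w\|$, we obtain
$$\int\varrho\le C\Gamma,\qquad\int e^{-2ad}\|w\|^2\le C\Gamma^2.\tag{17}$$

*Step 2: the radiation at one wave.* Let $\Theta(y)=(1+e^{-3ay})^{-1}$. Place a front at distance $B$ ahead of each wave by setting $\Theta_j=\Theta(\sigma_j(X-Y_j)-B)$. For a right-mover put $\mathcal D_j=\langle\Theta_j',w^2+(\nabla w)^2\rangle$, and for a left-mover use the mirror image. We claim that
$$\int\|w\|_j^2\le Ce^{2aB}\int\mathcal D_j+C_B\big(\|w(T_0)\|^2+\Gamma^2\big).\tag{18}$$

Let wave $j$ move right, and put $y=X-Y_j$. Let $\zeta(y)$ be a smooth cutoff equal to $1$ for $y\le B$ and to $0$ for $y\ge B+1$. Take $\phi_*$, $q$, $A$, $\mathcal K$ and the weighted norms with parameter $\kappa_j^0$ and center $Y_j$. Then $z=\zeta w$ satisfies
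$$\dot z=Az+\mathcal C-D(\zeta W-qz)+\zeta R-\zeta\mathcal M,$$
$$\mathcal C=\nabla\big[(\nabla\zeta\,\nabla w)_-\big]+(\epsilon^{-2}D\zeta-\dot Y_j\zeta')w+\nabla\zeta\,W_++(\nabla\zeta)_-W_- .$$
The coefficient $\epsilon^{-2}D\zeta-\dot Y_j\zeta'$ is bounded, and $\mathcal C$ is supported near $y=B$, where $\Theta_j'\geq c$. We use the Sobolev inequality for the quadratic part of $W$. We also use that, for $i\ne j$, the function $\zeta e^{ay}e_i$ is at most $C_Be^{-ad}$ in both the supremum norm and the $\ell^2$ norm. This gives
$$\|\mathcal C\|_{-1,a}\le Ce^{aB}\mathcal D_j^{1/2},\qquad\|\zeta W-qz\|_a\le C\eta\|z\|_{1,a}+C_Be^{-ad}\|w\| .$$
Next let $\mathsf k=(\dot Y_j-v_j)\partial_X\phi_*-\dot\kappa_j\partial_\kappa\phi_*\in\mathcal K$. By Lemma 1 and (16),
$$\|\zeta R-\zeta\mathcal M-\mathsf k\|_a\le C(\eta+e^{-aB})\|w\|_j+C_B\varrho .$$

Use $T'=Y_j(T)/v(\kappa_j^0)$ as the new time, so that the soliton moves uniformly. Since $dT'/dT=1+O(\epsilon^2\eta)$, this adds a multiple $O(\epsilon^2\eta)$ of $Az$, whose $\|\cdot\|_{-1,a}$ norm is at most $C\eta\|z\|_a$. Assign the terms of size $\varrho$ to $F_1$ and the others to $F_2$. By (17), Lemma 3(b) applies with
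$$\mathcal N^2\le Ce^{2aB}\int\mathcal D_j+C(\eta+e^{-aB})^2\int\big(\|z\|_{1,a}^2+\|w\|_j^2\big)+C_B\big(\|w(T_0)\|^2+\Gamma^2\big).$$

We have $\|(1-\zeta)w\|_j\le C\mathcal D_j^{1/2}$, so orthogonality gives $|\langle\psi_j^l,z\rangle|\le C\mathcal D_j^{1/2}$. The $\psi_j^l$ pair nondegenerately with $\mathcal K$. Therefore
$$\|z\|_a+\|w\|_j\le C\operatorname{dist}_a(z,\mathcal K)+C\mathcal D_j^{1/2}.$$
Now apply Lemma 3(a), treating $D(qz)$ and $\mathsf k$ as additional forcing, with $\|\mathsf k\|_a\le C(\|w\|_j+\varrho)$. Together these estimates give
$$\int\big(\|z\|_{1,a}^2+\|w\|_j^2\big)\le C\mathcal N^2+C\int\mathcal D_j+C\Gamma^2 .$$
For large $B$ and small $\eta$, the middle term of $\mathcal N^2$ is absorbed on the left. This proves (18).

*Step 3: the staircase weight.* Label the waves from left to right and let $K=e^{3aB}$. Assign to the gaps between them the levels $\ell_0=1$ and $\ell_j=K^{\sigma_j}\ell_{j-1}$. The level ahead of wave $j$ is then $K$ times the level $b_j=\min(\ell_{j-1},\ell_j)$ behind it. Define
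$$\chi=1+\sum_j(\ell_j-\ell_{j-1})\,\Theta(X-Y_j-\sigma_jB)=\text{const}+(K-1)\sum_jb_j\Theta_j .$$
For large $L$ this is a convex combination of the levels, so $K^{-N}\le\chi\le K^N$.

We have $K\Theta_j\le e^{3a|X-Y_j|}$. The other fronts change $\chi$ from $b_j+(K-1)b_j\Theta_j$ by at most $C_Be^{3a(|X-Y_j|-L)}$, and the same bounds hold for derivatives. So for $L$ large in terms of $B$, and for every $j$,
$$\chi+K\sum_ib_i|\Theta_i'|\le Cb_je^{3a|X-Y_j|}.$$
This bound and (16) give $|\langle\chi G,R-\mathcal M\rangle|\le C\sum_jb_j\|w\|_j^2+C_B\varrho\|w\|$. Apply (12), and apply (13) or its mirror image to each front. We obtain
$$\frac d{dT}\langle\chi,\mathcal E\rangle\le\sum_jb_j\big(-ce^{3aB}\mathcal D_j+C\|w\|_j^2\big)+C_B\varrho\|w\| .$$

*Step 4: conclusion.* Integrate this inequality and insert (18). Fix $B$ so large that $ce^{3aB}$ is at least twice the resulting coefficient $Ce^{2aB}$. Then
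$$\sup\|w\|^2+\sum_j\int\|w\|_j^2\le C_B\big(\|w(T_0)\|^2+\Gamma^2+\Gamma\sup\|w\|\big).$$
For large $L$, the terms containing $e^{-aL}\sup\|w\|$ are absorbed, and the left side is at most $C_B\bar\delta^2$. The bounds on the parameters follow from (16) and (17). For small $\delta_1$ these bounds strictly improve the assumption involving $\eta$, so they persist until $d=L$. ∎

**Proof of Proposition 1.** Starting from $(\kappa^0,Z^0)$, we alternate between two kinds of stage.

A *collision stage* begins when $d<2L$ and ends when $d$ first reaches $2L$. During it we freeze $\kappa$, let $\dot Z=v(\kappa)$, and compare $u$ with $U^0$. Each pair stays within distance $2L$ for a time at most $CL$, so the stage has bounded length. By Lemma 1(a), $\int\|R[U^0]\|\le C\epsilon^4$ over the stage, and (14) applies.

A *flight* begins when $d\geq2L$ and is governed by Lemma 4. Each stage, of either kind, multiplies $\|u-U^0\|+|\kappa-\kappa^0|+\epsilon^4$ by at most a constant. For small $\delta_*$ we can therefore carry out the first $N^2+2$ stages, with the jumps of $Z$ between stages totaling less than $1/2$.

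The quantity $\operatorname{sgn}(v_i-v_j)(Z_i-Z_j)$ increases within every stage. A flight ends only when this quantity, for some pair, has risen from at most $-2L+1$ to $-L$. That can happen only once for each pair. So at most $N(N-1)/2$ flights end, and the next one lasts forever.

For all $T\ge0$ we conclude that
$$\|u-U^0(\kappa,Z)\|+|\kappa-\kappa^0|\le C\delta,\qquad\Big|Z(T)-Z^0-\int_0^Tv(\kappa)\Big|\le C\delta(1+\sqrt T).\tag{19}$$
Since $U^0$ and $v$ are uniformly Lipschitz in their parameters, (5) and (6) follow on undoing the scaling.

In the last flight, $\dot\kappa$ is integrable, so $\kappa$ converges. Also $d\to\infty$, so $U-\sum_j\phi_j\to0$. Each $\|w\|_j^2$ is integrable and has bounded derivative, so it tends to zero. This proves the remaining assertions. ∎

**Proof of Proposition 2.** Here $\delta\le C\epsilon^2$. For $T\le1$, inequality (14) with $U=u_*$ bounds the scaled error by $C\epsilon^2T$. For $T\ge1$ the same bound follows from (6). This is (7).

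For (8) we use conservation of energy. The Toda energy of $u_*$ is conserved, and its solitons eventually separate. It therefore equals $\sum_jE(\kappa_j)$, where
$$E(\kappa)=\epsilon^{-3}\big(\sinh2\epsilon|\kappa|-2\epsilon|\kappa|\big)=\tfrac43|\kappa|^3+O(\epsilon^2)$$
is the energy of one soliton [2]. It follows that $H(u_*)=\sum_jE(\kappa_j)+O(\epsilon^4)$.

At $\epsilon=0$ we have $A_{ij}=1$ for opposite waves. Hence $r=\rho_++\rho_-$ and $p=\rho_+-\rho_-$, where $\rho_\pm$ are multi-soliton profiles of the KdV equation $\rho_T+12\rho\rho_X+\rho_{XXX}=0$. By (3),
$$H(U^0)-H(u_*)=-3\beta\epsilon^2\int\Big[\tfrac12r^3+\tfrac32rp^2-\tfrac14(r_X^2+p_X^2)\Big]dX+O(\epsilon^3).$$
The cross terms cancel, and the integral equals $2\sum_\pm\int(\rho_\pm^3-\frac14\rho_{\pm,X}^2)$. Each of these integrals is conserved by the KdV flow, and a single soliton contributes $\frac45|\kappa|^5$. So, uniformly in $Z$,
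$$H(U^0)=\sum_jE(\kappa_j)-\tfrac{24}5\beta\epsilon^2\sum_j|\kappa_j|^5+O(\epsilon^3).$$

During a flight, $w$ is orthogonal to each $H'(\phi_j)$ and $\|w\|\le C\epsilon^2$. Hence $H(u)=H(U^0)+O(\epsilon^4+\epsilon^2e^{-ad})$. Also $H(u)=H(u(0))=\sum_jE(\kappa_j^0)+O(\epsilon^4)$. Equate the two expressions and use $E'(\kappa)=12\kappa v'(\kappa)+O(\epsilon^2)$. This gives
$$\sum_j\kappa_j^0\big(v(\kappa_j)-v(\kappa^0_j)\big)=\tfrac25\beta\epsilon^2\sum_j|\kappa^0_j|^5+O(\epsilon^3+\epsilon^2e^{-ad}).$$
During the collision stages, whose total length is bounded, the left side is $O(\epsilon^2)$. Integrating in $T$ and using (19) proves (8).

Finally let $\beta\ne0$. By (5) and (8), $|Z(T)-Z^0-v(\kappa^0)T|$ is comparable to $\epsilon^2T$ for $T\ge C$. We claim that
$$\|u_*(Z)-u_*(Z')\|\ge c|Z-Z'|\qquad\text{when }|Z-Z'|\le c.$$
For large $d$ this holds because, by (11), the vectors $\partial_{Z_j}u_*$ are almost orthogonal with norms bounded below, while the second derivatives are bounded. For general $Z$, run the Toda flow for a bounded time until $d$ is large. This preserves $Z-Z'$, and by (14) for the Toda potential it increases the distance between the two states by at most a constant factor. The claim follows.

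Since $\|u-u_*(\kappa^0,Z(T))\|\le C\epsilon^2$, the scaled error is at least $c\epsilon^2T-C\epsilon^2$ for $C\le T\le c\epsilon^{-2}$. Enlarging the lower limit on $T$ gives (9). ∎
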